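\documentclass[letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uloc}{u_{\textup{loc}}}
\newcommand{\Phigh}{P^{\textup{high}}}
\newcommand{\Plow}{P^{\textup{low}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}{Remark}

\begin{document}

\title[A short proof of energy localization]{A short proof of energy localization for weakly bound states of one dimensional Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soffer and Stewart proved that an $H^1$-bounded solution of the one dimensional Schr\"odinger equation with a decaying, time-dependent potential is the sum of a free wave, a term with localized derivatives, and an error that vanishes in $\dot H^1$. We give a short, self-contained proof of their theorem, including its higher-order bounds. The proof applies a single high-frequency estimate to difference quotients of the solution, and obtains smoothness and decay of all orders from one absorption argument. It also covers complex potentials and, with a correspondingly smaller weight, every short-range rate of decay.
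\end{abstract}

\maketitle

\section{Introduction}

Consider the equation
\begin{equation}\label{eqn:main}
    i\partial_t u-\Delta u+V(x,t)u=0,\qquad x\in\R,\quad t\ge 0,
\end{equation}
with a measurable potential $V$ such that, for some $\sigma>1$ and some integer $n\ge1$,
\begin{equation}\label{eqn:V}
    \sup_t|\partial_x^kV(x,t)|\lesssim\jb{x}^{-\sigma-k},\qquad 0\le k\le n.
\end{equation}
No regularity in time is assumed.

After the free radiation is removed from a solution, what remains is called its \emph{weakly bound} part. The mass of this part is not known to stay near the origin. Soffer and Stewart~\cite{SS25} showed that for $\sigma>2$ its kinetic energy does, up to an error that tends to zero. Our aim is to give a much shorter proof of this fact.

\subsection{Previous work}

The method of splitting a state into incoming and outgoing waves, and following each in the time direction in which it leaves the potential, is due to Enss~\cite{Enss}. Kitada and Yajima~\cite{KY} developed scattering theory of this kind for time-dependent potentials. For radial nonlinear equations in dimensions $d\ge5$, the weakly bound part is localized in $L^2$, by work of Tao~\cite{Tao07} and of Soffer and Wu~\cite{SW23}. Decompositions into a free wave and a slowly spreading part, including in lower dimensions, appear in~\cite{LS,SS24,SW22}. More recently, Soffer~\cite{Sof26} has studied uniform $H^2$ bounds in dimensions $d\ge3$, for $H^2$ data and potentials that are differentiable in time.

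The works closest to ours are~\cite{Tao04} and~\cite{SS25}. In~\cite{Tao04}, Tao proved symbol-type bounds, modulo $o_{\dot H^1}(1)$, for the weakly bound part of $H^1$-bounded radial solutions to the focusing cubic equation in $\R^3$. He combined the forward and backward Duhamel formulas with an incoming/outgoing decomposition of the frequencies above $\jb{x}^{-1+}$. Soffer and Stewart~\cite{SS25} carried out this strategy for~\eqref{eqn:main}. They construct the radiation by propagation estimates for time-dependent phase space cut-offs. They then decompose dyadically in space and in frequency, in order to show that the projected Duhamel integrals gain one factor of $\jb{x}^\theta\partial_x$. The higher-order bounds come from an induction, each step of which redefines the localized part and controls a new remainder.

\subsection{Main result and sketch of the proof}

For $\sigma>2$, the following is Theorem~1 of~\cite{SS25}. The case $n=1$ is the first assertion of that theorem, and the case $n>1$ is the second.

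\begin{thm}\label{thm:main}
Let $V$ be a real or complex potential satisfying~\eqref{eqn:V}, and let $u$ solve~\eqref{eqn:main} with $\sup_t\norm{u(t)}_{H^1}<\infty$. Then there exist $u_+\in H^1$ and $\uloc\in L^\infty_tH^n_x$ such that
\begin{equation}\label{eqn:decomp}
    u(t)=e^{-it\Delta}u_++\uloc(t)+o_{\dot H^1}(1)\qquad\text{as }t\to\infty,
\end{equation}
and, for every $\theta$ with $0<\theta<\min(1,\sigma-1)$,
\begin{equation}\label{eqn:symbol}
    \jb{x}^{\theta k}\partial_x^k\uloc\in L^\infty_tL^2_x,\qquad 1\le k\le n.
\end{equation}
\end{thm}

\begin{rmk}
The function $\uloc$ that we construct depends on neither $\theta$ nor $n$. As in~\cite{SS25}, we do not reach the endpoint $\theta=1$, and we do not prove that the mass of $\uloc$ is localized.
\end{rmk}

\begin{rmk}
By Lemma~\ref{lem:local} below, \eqref{eqn:decomp} and~\eqref{eqn:symbol} imply that $e^{it\Delta}\partial_xu(t)\rightharpoonup\partial_xu_+$ in $L^2$. Hence $u_+$ is unique, and it agrees with the scattering state of~\cite{SS25}.
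\end{rmk}

To prove Theorem~\ref{thm:main}, we let $u_+$ be any weak limit point of $e^{it\Delta}u(t)$ and set $w=u-e^{-it\Delta}u_+$. In the region $|x|\ge R$ we split $w$ once, at the frequency $\lambda=L\jb{R}^{-\theta}$, where $L$ is a large constant. On the frequencies below $\lambda$, a derivative costs only $O(\lambda)$. A wave with frequency above $\lambda$ moves away from the potential at speed at least $2\lambda$, either in the future or in the past. Integrating along its path yields a factor $L^{-1}$ (Proposition~\ref{prop:key}).

The main simplification is that we make no attempt to gain a derivative from this integral. The small factor $L^{-1}$ already lets us absorb the potential term, provided that the quantity being estimated is finite. We ensure finiteness by using difference quotients in place of derivatives. All estimates are made for $\limsup_{t\to\infty}$, so the free waves drop out and there are no remainders to track. At the end, we choose $\uloc(t)$ among the limit points of $w$.

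Several ingredients are borrowed. The pairing of incoming and outgoing waves with the two Duhamel formulas, and the threshold $\jb{x}^{-\theta}$, come from~\cite{Enss,Tao04,SS25}. Defining $u_+$ as a weak limit and passing to a compact set of limit points follows~\cite{Tao04,Tao07}. Difference quotients are Nirenberg's device from elliptic regularity~\cite{Nir}, and a splitting at a large fixed frequency is used in a similar spirit for attractors of damped equations~\cite{Gou}. We use no result from these papers.

\section{Preliminaries}

\subsection{Notation and conventions}

We write $\jb{x}=(1+x^2)^{1/2}$ and $D=-i\partial_x$, so that $e^{-it\Delta}=e^{itD^2}$. The norm of $L^2(\R)$ is denoted by $\norm{\cdot}$. A solution of~\eqref{eqn:main} is a function $u\in C([0,\infty);H^1)$ satisfying Duhamel's formula. Since $Vu\in L^\infty_tH^1_x$, this includes every distributional solution in $L^\infty_tH^1_x$.

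Fix $\theta$ with $0<\theta<\min(1,\sigma-1)$. Implicit constants may depend on $n$, $\sigma$, $\theta$, the constant in~\eqref{eqn:V}, and $\sup_t\norm{u(t)}_{H^1}$. Any other dependence is shown by a subscript.

For a bounded function $z\colon[0,\infty)\to L^2$ and $R\ge0$, we define the seminorm
\begin{equation*}
    [z]_R=\limsup_{t\to\infty}\norm{z(t)}_{L^2(|x|\ge R)}.
\end{equation*}

Fix a smooth function $m\colon\R\to[0,1]$ with $m=0$ on $(-\infty,1]$ and $m=1$ on $[2,\infty)$. For $\lambda>0$, set
\begin{equation*}
    P^\pm_\lambda=m(\pm D/\lambda),\qquad \Phigh_\lambda=P^+_\lambda+P^-_\lambda,\qquad \Plow_\lambda=I-\Phigh_\lambda.
\end{equation*}
These operators are contractions on $L^2$, and the symbol of $\Plow_\lambda$ is supported in $|\xi|\le2\lambda$.

For $0<h\le1$, let $\delta_hg(x)=h^{-1}(g(x+h)-g(x))$. The symbol of $\delta_h$ is bounded in modulus by $\min(|\xi|,2/h)$. In particular,
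\begin{equation}\label{eqn:low}
    \norm{\Plow_\lambda\partial_xg}\le2\lambda\norm{g},\qquad
    \norm{\Plow_\lambda\delta_h^kg}\le(2\lambda)^k\norm{g}.
\end{equation}

\subsection{Basic estimates}

We need two standard facts about the free flow.

\begin{lemma}\label{lem:local}
If $g\in L^2$ and $\epsilon>0$, then $\norm{\jb{x}^{-\epsilon}e^{-it\Delta}g}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By density we may assume that $g\in L^1\cap L^2$. Then $\norm{e^{-it\Delta}g}_{L^\infty}\le t^{-1/2}\norm{g}_{L^1}$, so the norm in question is at most $(2r/t)^{1/2}\norm{g}_{L^1}+r^{-\epsilon}\norm{g}$ for every $r>0$. Let $t\to\infty$, and then $r\to\infty$.
\end{proof}

The second fact expresses that $P^\pm_\lambda e^{\mp is\Delta}$ moves waves to the left when $s\ge0$.

\begin{lemma}\label{lem:escape}
Let $R,s\ge0$ and $\lambda>0$, and put $\rho=R+\lambda s$. For every integer $N\ge1$ and every $g\in L^2$,
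\begin{equation*}
    \norm{P^\pm_\lambda e^{\mp is\Delta}g}_{L^2(x\ge R)}\lesssim_N\norm{g}_{L^2(|x|\ge\rho/2)}+\jb{\lambda\rho}^{-N}\norm{g}.
\end{equation*}
\end{lemma}

\begin{proof}
Complex conjugation exchanges the two signs, and the scaling $(x,s)\mapsto(\lambda x,\lambda^2s)$ turns $\rho$ into $\lambda\rho$. We may therefore take the upper sign and $\lambda=1$. The operator is a contraction, which handles both the case $\rho\le1$ and the part of $g$ in $|y|\ge\rho/2$. So suppose that $\rho>1$ and that $g(y)=0$ for $|y|\ge\rho/2$.

The operator is convolution with
\begin{equation*}
    K(r)=\frac1{2\pi}\int e^{i\phi(\xi)}m(\xi)\,d\xi,\qquad \phi(\xi)=r\xi+s\xi^2.
\end{equation*}
If $x\ge R$ and $|y|<\rho/2$, then $r=x-y$ satisfies $r+s>\rho/2$. For such $r$ and for $\xi\ge1$, we have $\phi'(\xi)\ge(r+s)+s\xi$ and $\phi''=2s$. Hence
\begin{equation*}
    |\partial_\xi^j(1/\phi')|\lesssim_j(r+s)^{-1}\xi^{-j},\qquad |\partial_\xi^jm|\lesssim_j\xi^{-j}\qquad(j\ge0).
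\end{equation*}
Each integration by parts replaces the amplitude $a$ by $i\partial_\xi(a/\phi')$, and so gains a factor $(r+s)^{-1}\xi^{-1}$. After $N+1$ of them we obtain $|K(r)|\lesssim_N(r+s)^{-N-1}$. The integral of this bound over $r+s>\rho/2$ is $O_N(\rho^{-N})$, and Young's inequality gives the result.

To justify the computation, first replace $m(\xi)$ by $m(\xi)(1-m(\eta\xi))$. This symbol has compact support and obeys the same bounds, uniformly in $0<\eta\le1$. The corresponding operators converge strongly as $\eta\to0$.
\end{proof}

\section{The free channel}

The family $e^{it\Delta}u(t)$ is bounded in $H^1$, so there are times $T_j\to\infty$ along which it has a weak limit $u_+\in H^1$. We define
\begin{equation*}
    w(t)=u(t)-e^{-it\Delta}u_+,
\end{equation*}
which is bounded and continuous in $H^1$.

We say that a bounded function $z\colon[0,\infty)\to L^2$ is \emph{weakly bound with source $f$} if $\jb{x}^{1+\theta}f$ is a bounded measurable function from $[0,\infty)$ to $L^2$, and
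\begin{gather}
    z(t)=e^{-i(t-t')\Delta}z(t')+i\int_{t'}^te^{-i(t-\tau)\Delta}f(\tau)\,d\tau\qquad(t,t'\ge0),\label{eqn:duhamel}\\
    e^{iT_j\Delta}z(T_j)\rightharpoonup0\quad\text{in }L^2.\label{eqn:weak}
\end{gather}
The operators $\partial_x$ and $\delta_h^k$ are bounded from $H^1$ to $L^2$ and commute with the free flow. By~\eqref{eqn:V} and the inequality $\sigma>1+\theta$, it follows that $\partial_xw$ is weakly bound with source $\partial_x(Vu)$, and that $\delta_h^kw$ is weakly bound with source $\delta_h^k(Vu)$.

\section{Energy localization}

\subsection{Incoming/outgoing estimate}

The rest of the proof is based on the following bound.

\begin{prop}\label{prop:key}
Let $z$ be weakly bound with source $f$, and put $F=\jb{x}^{1+\theta}f$. If $R\ge0$, $L\ge1$ and $\lambda=L\jb{R}^{-\theta}$, then
\begin{equation}\label{eqn:key}
    [\Phigh_\lambda z]_R\lesssim\frac1L\Bigl([F]_{R/2}+\jb{R}^{-n}[F]_0\Bigr).
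\end{equation}
\end{prop}

\begin{proof}
By reflection, it is enough to estimate $P^\pm_\lambda z$ on the half-line $x\ge R$. Put
\begin{equation*}
    b(\tau)=\norm{F(\tau)}_{L^2(|x|\ge R/2)}+\jb{R}^{-n}\norm{F(\tau)}.
\end{equation*}
For $\rho=R+\lambda s$ with $s\ge0$, we have $\lambda\ge\jb{\rho}^{-\theta}$, and hence $\jb{\lambda\rho}\ge\jb{\rho}^{1-\theta}$. Fix $N$ with $N(1-\theta)\ge n+2$. Then $\jb{\lambda\rho}^{-N}\le\jb{\rho}^{-1-\theta}\jb{R}^{-n}$, and Lemma~\ref{lem:escape} gives
\begin{equation}\label{eqn:integrand}
    \norm{P^\pm_\lambda e^{\mp is\Delta}f(\tau)}_{L^2(x\ge R)}\lesssim\jb{R+\lambda s}^{-1-\theta}\,b(\tau).
\end{equation}

For the incoming part $P^+_\lambda z$, we take $t'=0$ in~\eqref{eqn:duhamel} and substitute $\tau=t-s$. By~\eqref{eqn:integrand},
\begin{equation}\label{eqn:in}
\begin{split}
    \norm{P^+_\lambda z(t)}_{L^2(x\ge R)}\lesssim{}&\norm{P^+_\lambda e^{-it\Delta}z(0)}_{L^2(x\ge R)}\\
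    &+\int_0^t\jb{R+\lambda s}^{-1-\theta}\,b(t-s)\,ds.
\end{split}
\end{equation}
The first term on the right tends to $0$ as $t\to\infty$, by Lemma~\ref{lem:escape} with $s=t$.

For the outgoing part $P^-_\lambda z$, we take $t'=T_j>t$ and substitute $\tau=t+s$:
\begin{equation*}
    z(t)-e^{-it\Delta}e^{iT_j\Delta}z(T_j)=-i\int_0^{T_j-t}e^{is\Delta}f(t+s)\,ds.
\end{equation*}
By~\eqref{eqn:weak}, the left side converges weakly to $z(t)$ as $j\to\infty$. The weak lower semicontinuity of the norm and~\eqref{eqn:integrand} give
\begin{equation}\label{eqn:out}
    \norm{P^-_\lambda z(t)}_{L^2(x\ge R)}\lesssim\int_0^\infty\jb{R+\lambda s}^{-1-\theta}\,b(t+s)\,ds.
\end{equation}

Finally, $b$ is bounded, and
\begin{equation*}
    \int_0^\infty\jb{R+\lambda s}^{-1-\theta}\,ds\lesssim\lambda^{-1}\jb{R}^{-\theta}=L^{-1}.
\end{equation*}
By the reverse Fatou lemma, the upper limits of~\eqref{eqn:in} and~\eqref{eqn:out} as $t\to\infty$ are therefore $\lesssim L^{-1}\limsup_{\tau\to\infty}b(\tau)$. This proves~\eqref{eqn:key}.
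\end{proof}

\subsection{Compactness of the weakly bound state}

We first apply Proposition~\ref{prop:key} to $\partial_xw$. It shows that kinetic energy escapes neither to spatial infinity nor to infinite frequency.

\begin{lemma}\label{lem:compact}
If $t_j\to\infty$ and $w(t_j)\rightharpoonup v$ in $H^1$, then $\partial_xw(t_j)\to\partial_xv$ in $L^2$.
\end{lemma}

\begin{proof}
Let $z=\partial_xw$. Its source $f=\partial_x(Vu)$ satisfies $[\jb{x}^{1+\theta}f]_0\lesssim1$. Given $L\ge1$, choose $R$ with $\jb{R}^\theta=L^2$. Proposition~\ref{prop:key} at the radii $0$ and $R$, together with~\eqref{eqn:low}, gives
\begin{equation*}
    [\Phigh_Lz]_0\lesssim L^{-1},\qquad
    [z]_R\le[\Plow_{1/L}z]_0+[\Phigh_{1/L}z]_R\lesssim L^{-1}.
\end{equation*}
The operator $Q=\mathbf 1_{|x|<R}\Plow_L$ is Hilbert--Schmidt, and $I-Q=\mathbf 1_{|x|\ge R}+\mathbf 1_{|x|<R}\Phigh_L$. Hence $[(I-Q)z]_0\lesssim L^{-1}$, and by weak lower semicontinuity also $\norm{(I-Q)\partial_xv}\lesssim L^{-1}$. Since $Q$ is compact, $Qz(t_j)\to Q\partial_xv$ in $L^2$. Therefore $\limsup_j\norm{z(t_j)-\partial_xv}\lesssim L^{-1}$, and $L$ is arbitrary.
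\end{proof}

\section{Symbol bounds}

\subsection{Bounds for difference quotients}

We now apply Proposition~\ref{prop:key} to $\delta_h^kw$, for all $k\le n$ at once.

\begin{prop}\label{prop:quotients}
Uniformly in $0<h\le1$ and $R\ge0$, we have
\begin{equation*}
    [\delta_h^kw]_R\lesssim\jb{R}^{-\theta k},\qquad 0\le k\le n.
\end{equation*}
\end{prop}

\begin{proof}
Fix $h$ and $R_*>0$, and set
\begin{equation*}
    M=\max_{0\le k\le n}\ \sup_{0\le R\le R_*}\jb{R}^{\theta k}[\delta_h^kw]_R.
\end{equation*}
This is finite, because $\delta_h$ is bounded on $L^2$. We must bound $M$ independently of $h$ and $R_*$.

Let $F_k=\jb{x}^{1+\theta}\delta_h^k(Vu)$. The Leibniz rule for difference quotients reads
\begin{equation*}
    \delta_h^k(Vu)(x)=\sum_{j=0}^k\binom kj(\delta_h^{k-j}V)(x+jh)\,\delta_h^ju(x).
\end{equation*}
Here $(\delta_h^{k-j}V)(x+jh)$ is an average of values of $\partial_x^{k-j}V$ on $[x,x+n]$. With $\epsilon=\sigma-1-\theta>0$, the hypothesis~\eqref{eqn:V} thus gives
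\begin{equation*}
    |F_k|\lesssim\sum_{j=0}^k\jb{x}^{-\epsilon-(k-j)}\Bigl(|\delta_h^jw|+|e^{-it\Delta}\delta_h^ju_+|\Bigr).
\end{equation*}
As $h$ is fixed, the terms containing $u_+$ tend to $0$ in $L^2$ by Lemma~\ref{lem:local}. Since $\theta<1$, we conclude that
\begin{equation}\label{eqn:source}
    [F_k]_r\lesssim\sum_{j=0}^k\jb{r}^{-(k-j)}[\delta_h^jw]_r\lesssim\jb{r}^{-\theta k}M,\qquad 0\le r\le R_*.
\end{equation}

Now let $0\le R\le R_*$, $L\ge1$ and $\lambda=L\jb{R}^{-\theta}$. We use~\eqref{eqn:low} for the low frequencies. For the high frequencies we use Proposition~\ref{prop:key}, followed by~\eqref{eqn:source} with $r=R/2$ and $r=0$. This gives
\begin{equation*}
\begin{split}
    [\delta_h^kw]_R&\lesssim\lambda^k+L^{-1}\bigl([F_k]_{R/2}+\jb{R}^{-n}[F_k]_0\bigr)\\
    &\lesssim\jb{R}^{-\theta k}\bigl(L^n+L^{-1}M\bigr).
\end{split}
\end{equation*}
Thus $M\le C(L^n+L^{-1}M)$ for some $C\ge1$ that is independent of $h$, $R_*$ and $L$. Taking $L=2C$, we obtain $M\le(2C)^{n+1}$.
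\end{proof}

\subsection{Definition of \texorpdfstring{$\uloc$}{u\_loc} and proof of Theorem~\ref{thm:main}}

Let $\cL$ be the set of all weak $H^1$ limits of sequences $w(t_j)$ with $t_j\to\infty$. This set is nonempty and bounded in $H^1$, and its definition involves neither $\theta$ nor $n$. Every sequence $w(t_j)$ with $t_j\to\infty$ has a weakly convergent subsequence, so Lemma~\ref{lem:compact} shows that
\begin{equation*}
    d(t):=\inf_{v\in\cL}\norm{\partial_x(w(t)-v)}\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation*}
Choose a sequence that is $H^1$-dense in $\cL$, and let $\uloc(t)$ be its first term $v$ for which $\norm{\partial_x(w(t)-v)}<d(t)+\jb{t}^{-1}$. Then $\uloc$ is measurable, takes its values in $\cL$, and satisfies~\eqref{eqn:decomp}.

It remains to bound the elements of $\cL$ uniformly. Choose $\theta'$ with $\theta<\theta'<\min(1,\sigma-1)$. Proposition~\ref{prop:quotients}, with $\theta'$ in place of $\theta$, and weak lower semicontinuity give
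\begin{equation*}
    \norm{\delta_h^kv}_{L^2(|x|\ge R)}\lesssim\jb{R}^{-\theta'k}\qquad(v\in\cL,\ 0\le k\le n),
\end{equation*}
uniformly in $h$, $R$ and $v$. Taking $R=0$ and applying Fatou's lemma on the Fourier side as $h\to0$, we see that $\cL$ is bounded in $H^n$. Consequently $\delta_h^kv\to\partial_x^kv$ in $L^2$, and the last display holds with $\partial_x^k$ in place of $\delta_h^k$. For $1\le k\le n$, it follows that
\begin{equation*}
    \norm{\jb{x}^{\theta k}\partial_x^kv}\lesssim\norm{\partial_x^kv}+\sum_{\ell\ge0}2^{\theta k\ell}\norm{\partial_x^kv}_{L^2(|x|\ge2^\ell)}\lesssim\sum_{\ell\ge0}2^{-(\theta'-\theta)k\ell}\lesssim1.
\end{equation*}
Taking $v=\uloc(t)$ gives~\eqref{eqn:symbol} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
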